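\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{esint}
\usepackage[colorlinks,linkcolor=blue,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Rp}{\mathbb R^n_+}
\newcommand{\LL}{\mathcal L_\nu}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N_{b,s}}
\newcommand{\eps}{\varepsilon}

\title[Pointwise comparison in the Laguerre setting]{A short proof of weighted norm inequalities for singular integrals associated with Laguerre expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\nu\in(-1,\infty)^n$, $n\ge1$, and let $\LL$ be the Laguerre operator of Hermite type on $(0,\infty)^n$. We give a short proof of T.~A.~Bui's weighted inequalities for the Riesz transforms of $\LL$, with the same exponents and the same weights. We show that each Riesz transform is dominated pointwise by the Euclidean maximal Riesz transform plus a composition of two Hardy--Littlewood maximal functions. The same comparison gives Bui's inequalities for the square functions, and gives his one-dimensional inequality for the heat maximal function in every dimension.
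\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We begin with the setting, for which our reference is \cite{NS}. Fix $\nu\in(-1,\infty)^n$ and put $\Rp=(0,\infty)^n$. The Laguerre operator and its partial derivatives are
\[
L_\nu=-\Delta+|x|^2+\sum_{i=1}^n\frac{\nu_i^2-1/4}{x_i^2},
\qquad
\delta_j=\frac{\partial}{\partial x_j}+x_j-\frac{\nu_j+1/2}{x_j}.
\]
With $L_m^\alpha$ denoting the Laguerre polynomials, the functions
\[
\varphi_k^\nu(x)=\prod_{i=1}^n\Big(\frac{2\,k_i!}{\Gamma(k_i+\nu_i+1)}\Big)^{1/2}
L^{\nu_i}_{k_i}(x_i^2)\,x_i^{\nu_i+1/2}e^{-x_i^2/2},\qquad k\in\{0,1,\dots\}^n,
\]
form an orthonormal basis of $L^2(\Rp)$. They satisfy
\begin{equation}\label{eq-eigen}
L_\nu\varphi_k^\nu=\lambda_k\varphi_k^\nu,\qquad
\lambda_k=\sum_{i=1}^n(4k_i+2\nu_i+2),\qquad
\delta_j\varphi_k^\nu=-2\sqrt{k_j}\,\varphi_{k-e_j}^{\nu+e_j},
\end{equation}
where $e_j$ is the $j$-th coordinate vector and the last expression is $0$ if $k_j=0$. We write $\LL$ for the self-adjoint operator with eigenfunctions $\varphi_k^\nu$ and eigenvalues $\lambda_k$.

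Conjugate functions for orthogonal expansions go back to Muckenhoupt and Stein \cite{MS}. For $\LL$, the weighted theory on the whole range $\nu\in(-1,\infty)^n$ is due to Bui \cite{B2}, and our purpose is to simplify the proofs of his three theorems. They involve the number
\[
\gamma_\nu=\max\{0,\,-\nu_1-\tfrac12,\dots,-\nu_n-\tfrac12\}\in[0,\tfrac12).
\]
The index $\nu_j$ plays no role in $\gamma_{\nu+e_j}$, since $\nu_j+1>0$. The weight classes $A_p$ and $RH_q$ are recalled in Section~\ref{sec-weights}. We agree that $1/0=\infty$, that $\infty'=1$, and that $RH_1$ imposes no condition.

The first operator is the maximal function $\MM_{\LL}f=\sup_{t>0}|e^{-t\LL}f|$. For $n=1$ it was studied with power weights in \cite{BFRST}.

\begin{thm}\label{thm-max}
Let $\nu\in(-1,\infty)^n$ and $\frac1{1-\gamma_\nu}<p<\frac1{\gamma_\nu}$. If $w\in A_{p(1-\gamma_\nu)}\cap RH_{(\frac1{p\gamma_\nu})'}$, then $\MM_{\LL}$ is bounded on $L^p_w(\Rp)$.
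\end{thm}

For $n=1$ this is \cite[Theorem 1.1]{B2}, where the case $n\ge2$ is left undecided. The unweighted bound in all dimensions is noted in \cite{B3}.

Our main concern is the Riesz transform $R^j_\nu=\delta_j\LL^{-1/2}$. It is defined on $L^2(\Rp)$ by $R^j_\nu\varphi^\nu_k=\lambda_k^{-1/2}\delta_j\varphi_k^\nu$, and it is a contraction there by \eqref{eq-eigen}. Nowak and Stempak \cite{NS} proved that it is a Calder\'on--Zygmund operator when every $\nu_i$ lies in $\{-1/2\}\cup[1/2,\infty)$, and Bui \cite{B1} extended this to $\nu\in[-1/2,\infty)^n$. For $n=1$, power weights are treated in \cite{BFRS,BFRST}. The general result is \cite[Theorem 1.2]{B2}.

\begin{thm}\label{thm-riesz}
Let $\nu\in(-1,\infty)^n$, $1\le j\le n$ and $\frac1{1-\gamma_\nu}<p<\frac1{\gamma_{\nu+e_j}}$. If $w\in A_{p(1-\gamma_\nu)}\cap RH_{(\frac1{p\gamma_{\nu+e_j}})'}$, then $R^j_\nu$ is bounded on $L^p_w(\Rp)$.
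\end{thm}

Our method also covers the square functions
\[
G_{\LL}f=\Big(\int_0^\infty|t\LL e^{-t\LL}f|^2\frac{dt}t\Big)^{1/2},\qquad
S^j_{\LL}f=\Big(\int_0^\infty|\sqrt t\,\delta_je^{-t\LL}f|^2\frac{dt}t\Big)^{1/2},
\]
and so recovers \cite[Theorem 1.3]{B2}.

\begin{thm}\label{thm-square}
Let $\nu\in(-1,\infty)^n$ and $1\le j\le n$.
\begin{enumerate}[{\rm (a)}]
\item $G_{\LL}$ is bounded on $L^p_w(\Rp)$ for $p$ and $w$ as in Theorem~\ref{thm-max}.
\item $S^j_{\LL}$ is bounded on $L^p_w(\Rp)$ for $p$ and $w$ as in Theorem~\ref{thm-riesz}.
\end{enumerate}
\end{thm}

The proof of Theorem~\ref{thm-riesz} in \cite{B2}, like that of its higher-order extension \cite{B3}, uses criteria for operators beyond Calder\'on--Zygmund theory. It requires bounds for mixed derivatives of the heat kernel, off-diagonal estimates, and a separate treatment of the adjoint. We replace all of this by one inequality. If $h(x)=x_1\cdots x_n$, $\gamma_{\nu+e_j}<b\le1$ and $s>1/(1-\gamma_\nu)$, then
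\begin{equation}\label{eq-main}
|R^j_\nu f|\lesssim \mathcal R_j^*f+h^{-b}\MM(h^b\MM_sf)\qquad\text{a.e. on }\Rp.
\end{equation}
Here $\mathcal R_j^*$ is the Euclidean maximal Riesz transform, $\MM$ is the Hardy--Littlewood maximal function, and $\MM_sf=\MM(|f|^s)^{1/s}$. After \eqref{eq-main}, only classical $A_p$ theory is needed.

To prove \eqref{eq-main} we use the radius
\[
\rho(x)=\min\{x_1,\dots,x_n,|x|^{-1}\}\le1.
\]
At a scale $r\le\rho(x)$, the derivative of the heat kernel equals the derivative of a Gaussian up to an error of order $r/\rho(x)$. At a scale $r>\rho(x)$, we gain a factor $(\rho(x)/r)^\eps$ by making the singularity at the boundary worse by $\eps$. The weights tolerate this loss because reverse H\"older conditions are open. The errors can then be integrated over all scales with absolute values inside.

Comparison with a Euclidean operator below a critical radius is a known idea. Shen \cite{Sh} used it for Schr\"odinger operators, and Betancor, Castro and Curbelo \cite{BCC} made a local comparison for multidimensional Bessel operators. The closest argument we know is that of Kania-Strojec and Preisner \cite{KP}, who split the time integral in this way to characterize the Hardy space of $\LL$ when all $\nu_i>-1/2$. The shape of the majorant \eqref{eq-T} below, and the observation that $\delta_j$ removes the singularity in $x_j$, come from \cite{B2}; we prove what we need of them. What we add is the exchange of singularity for decay just described, and the control of the resulting error by the last term in \eqref{eq-main}.

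Another approach starts from the theorem of Nowak and Szarek \cite{NSz} that the operators of the convolution-type Laguerre setting are Calder\'on--Zygmund operators for all $\nu$. Conjugation by $\prod_i x_i^{\nu_i+1/2}$ transfers their weighted inequalities to $\LL$, including those for the maximal function. That route depends on smoothness estimates for the kernels, and by itself it gives $p<1/\gamma_\nu$ rather than $p<1/\gamma_{\nu+e_j}$. We do not use it.

\medskip

Section~\ref{sec-prelim} lists the classical results we use and proves two short lemmas. Section~\ref{sec-kernel} compares the heat kernel with a Gaussian, and Section~\ref{sec-proofs} deduces the theorems.

\medskip

The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$, $\nu$, the exponents and the weight. Functions on $\Rp$ are extended by zero when an operator on $\mathbb R^n$ is applied to them. As usual, boundedness on $L^p_w$ means the norm inequality on the dense subspace $L^2\cap L^p_w$.

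\section{Preliminaries}\label{sec-prelim}

\subsection{Weights and the Hardy--Littlewood maximal function}\label{sec-weights}

Cubes have sides parallel to the axes, and $\fint_Q$ is the average over $Q$. For $1<p,q<\infty$, the conditions $w\in A_p$ and $w\in RH_q$ mean, respectively, that
\[
\Big(\fint_Qw\Big)\Big(\fint_Qw^{1-p'}\Big)^{p-1}\le C,
\qquad
\Big(\fint_Qw^q\Big)^{1/q}\le C\fint_Qw
\]
for all cubes $Q\subset\Rp$. The balls of the metric space $\Rp$ give the same classes $A_p$ and $A_p\cap RH_q$. Recall that $A_p$ increases with $p$.

The map $x\mapsto(|x_1|,\dots,|x_n|)$ sends any cube of $\mathbb R^n$, at most $2^n$-to-one, into the closure of a cube in $\Rp$ of the same size. Hence the even extension of $w\in A_p$ belongs to $A_p(\mathbb R^n)$, and Euclidean weighted inequalities apply to $w$. We use the following standard facts; see \cite{CF,Ge,Mu} and \cite[Chapter 7]{Du}.

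\begin{lem}\label{lem-classical}
Let $1<p<\infty$ and $w\in A_p$.
\begin{enumerate}[{\rm (i)}]
\item $w\in A_{\tilde p}$ for some $\tilde p\in(1,p)$.
\item If $w\in RH_q$ with $1\le q<\infty$, then $w\in RH_{\tilde q}$ for some $\tilde q>q$.
\item $\MM$ is bounded on $L^p_w$.
\end{enumerate}
\end{lem}

With $h(x)=x_1\cdots x_n$, define on $\Rp$
\[
\NN f=h^{-b}\MM(h^b\MM_sf).
\]
The next lemma is the only place where we need more than $w\in A_p$.

\begin{lem}\label{lem-N}
Let $\beta,\gamma\in[0,\frac12)$, $\frac1{1-\gamma}<p<\frac1\beta$ and $w\in A_{p(1-\gamma)}\cap RH_{(\frac1{p\beta})'}$. There are $b\in(\beta,1)$ and $s>\frac1{1-\gamma}$ such that $\NN$ is bounded on $L^p_w(\Rp)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem-classical}, $w\in A_{p/s}$ for some $s\in(\frac1{1-\gamma},p)$, and $w\in RH_q$ for some $q>1$ with $\beta pq'<1$. Choose $b>\beta$ with $\kappa:=bpq'<1$.

We check that $\widetilde w=wh^{-bp}\in A_p$. Let $Q\subset\Rp$ be a cube and let $h_Q=\sup_Qh$. The mean of the decreasing function $\xi^{-\kappa}$ over an interval $(c,d)\subset(0,\infty)$ is at most its mean over $(0,d)$, which is $d^{-\kappa}/(1-\kappa)$. Thus $\fint_Qh^{-\kappa}\lesssim h_Q^{-\kappa}$, and
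\[
\fint_Q\widetilde w\le\Big(\fint_Qw^q\Big)^{1/q}\Big(\fint_Qh^{-\kappa}\Big)^{1/q'}\lesssim h_Q^{-bp}\fint_Qw.
\]
Since $h\le h_Q$ on $Q$, we also have $(\fint_Q\widetilde w^{1-p'})^{p-1}\le h_Q^{bp}(\fint_Qw^{1-p'})^{p-1}$. Multiplying the two bounds gives $\widetilde w\in A_p$. Two applications of Lemma~\ref{lem-classical}(iii) now yield
\[
\|\NN f\|_{L^p_w}=\|\MM(h^b\MM_sf)\|_{L^p_{\widetilde w}}
\lesssim\|h^b\MM_sf\|_{L^p_{\widetilde w}}=\|\MM_sf\|_{L^p_w}\lesssim\|f\|_{L^p_w}.\qedhere
\]
\end{proof}

\subsection{Singular integrals in the Euclidean setting}

Let
\[
\mathcal R_j^*f(x)=\sup_{\eta>0}\Big|\int_{|x-y|>\eta}\frac{x_j-y_j}{|x-y|^{n+1}}f(y)\,dy\Big|,
\qquad
g_\psi f=\Big(\int_0^\infty|\psi_r*f|^2\frac{dr}r\Big)^{1/2},
\]
where $\psi_r=r^{-n}\psi(\cdot/r)$. The following is classical; see \cite{CF} for $\mathcal R_j^*$ and \cite{RRT} for $g_\psi$.

\begin{thm}\label{thm-euclid}
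Let $1<p<\infty$ and $w\in A_p(\mathbb R^n)$, and let $\psi$ be a Schwartz function with $\int\psi=0$. Then $\mathcal R_j^*$ and $g_\psi$ are bounded on $L^p_w(\mathbb R^n)$.
\end{thm}

Put $W(x)=(2\pi)^{-n/2}e^{-|x|^2/2}$ and $W_r=r^{-n}W(\cdot/r)$. Truncation in the scale $r$ is an average of ordinary truncations, as the next proof shows.

\begin{lem}\label{lem-trunc}
Let $\psi=\partial_jW$ and $f\in L^2(\mathbb R^n)$. Uniformly in $0<r_0<r_1<\infty$,
\[
\Big|\int_{r_0}^{r_1}\psi_r*f(x)\,\frac{dr}r\Big|\lesssim\mathcal R_j^*f(x).
\]
\end{lem}

\begin{proof}
We have $\psi_r(x-y)=r^{-1}(y_j-x_j)W_r(x-y)$. By Fubini's theorem and the substitution $\tau=|x-y|/r$, the integral equals
\[
(2\pi)^{-n/2}\int_0^\infty\tau^ne^{-\tau^2/2}\int_{\tau r_0<|x-y|<\tau r_1}\frac{y_j-x_j}{|x-y|^{n+1}}f(y)\,dy\,d\tau.
\]
The inner integral is at most $2\mathcal R_j^*f(x)$ in modulus.
\end{proof}

\section{Kernel estimates}\label{sec-kernel}

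For every $\nu\in(-1,\infty)^n$, the Hille--Hardy formula gives the kernel of $e^{-t\LL}$ as
\[
p^\nu_t(x,y)=\prod_{i=1}^n\frac{\sqrt{x_iy_i}}{\sinh2t}\exp\Big(-\frac{\coth2t}2(x_i^2+y_i^2)\Big)I_{\nu_i}\Big(\frac{x_iy_i}{\sinh2t}\Big);
\]
see \cite{NS} and \cite[\S4.17]{L}. From now on $t$, $r$ and $a$ are related by
\[
r=\sqrt{\sinh2t},\qquad a=\tanh t.
\]
Then
\begin{equation}\label{eq-ra}
\frac{dr}r=\coth(2t)\,dt,\qquad r^2=\frac{2a}{1-a^2},\qquad a\le\min\{1,r^2\}\le3a.
\end{equation}
For $x,y\in\Rp$, put $u=x/r$, $v=y/r$ and
\[
\Phi_\alpha(z)=\sqrt{2\pi z}\,e^{-z}I_\alpha(z),\qquad
F_i=\Phi_{\nu_i}(u_iv_i),\qquad
E=e^{-a(|x|^2+|y|^2)/2}.
\]
Since $\coth2t=r^{-2}+a$, the kernel takes the form
\begin{equation}\label{eq-heat}
p^\nu_t(x,y)=W_r(x-y)\,E\prod_{i=1}^nF_i.
\end{equation}

\subsection{The one-dimensional factors}

We need three properties of $I_\alpha$, $\alpha>-1$, from \cite[\S\S5.7, 5.11]{L}. The function $z^{-\alpha}I_\alpha(z)$ is entire, its derivative is $z^{-\alpha}I_{\alpha+1}(z)$, and
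\begin{equation}\label{eq-asymp}
\Phi_\alpha(z)=1-\frac{4\alpha^2-1}{8z}+O(z^{-2}),\qquad z\ge1.
\end{equation}
The formula for the derivative can be rewritten as
\begin{equation}\label{eq-der}
\Phi_\alpha'(z)=\Phi_{\alpha+1}(z)-\Phi_\alpha(z)+\frac{\alpha+1/2}z\,\Phi_\alpha(z).
\end{equation}

\begin{lem}\label{lem-Phi}
Let $\alpha>-1$ and $\sigma=\max\{0,-\alpha-\frac12\}$. For all $\xi,\eta>0$,
\[
|\Phi_\alpha(\xi\eta)-1|+|\xi\eta\,\Phi_\alpha'(\xi\eta)|\lesssim
\frac{(1+|\xi-\eta|)^2}{(1+\xi)^2}\Big(1+\frac1\xi\Big)^\sigma\Big(1+\frac1\eta\Big)^\sigma.
\]
\end{lem}

\begin{proof}
We have
\[
|\Phi_\alpha(z)-1|+|z\Phi'_\alpha(z)|\lesssim(1+z)^{-1}(1+1/z)^\sigma,\qquad z>0.
\]
For $z\le1$ this holds because $\Phi_\alpha$ is $z^{\alpha+1/2}$ times an entire function. For $z\ge1$ it follows from \eqref{eq-asymp} and \eqref{eq-der}, since the terms of order $1/z$ in \eqref{eq-der} cancel. Now take $z=\xi\eta$ and use
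\[
1+\frac1{\xi\eta}\le\Big(1+\frac1\xi\Big)\Big(1+\frac1\eta\Big),\qquad
1+\xi^2\le1+2\xi\eta+(\xi-\eta)^2\le2(1+\xi\eta)(1+|\xi-\eta|)^2.\qedhere
\]
\end{proof}

\subsection{The kernel in $n$ dimensions}

Write $\gamma=\gamma_\nu$ and $\Lambda(u)=\prod_{i=1}^n(1+1/u_i)$. For $b\ge0$, let $T_r^b$ be the integral operator on $\Rp$ with kernel
\begin{equation}\label{eq-T}
T^b_r(x,y)=r^{-n}e^{-|u-v|^2/4}\Lambda(u)^b\Lambda(v)^\gamma.
\end{equation}

\begin{lem}\label{lem-T}
If $s>\frac1{1-\gamma}$, then $T^b_r|f|(x)\lesssim\NN f(x)$ for all $r>0$ and $x\in\Rp$.
\end{lem}

\begin{proof}
Fix $x$ and $r$, and let $d\mu(y)=r^{-n}e^{-|u-v|^2/4}dy$ on $\Rp$. The integral $\int\Lambda(v)^{\gamma s'}d\mu$ is the product of the integrals $\int_0^\infty e^{-(u_i-v_i)^2/4}(1+1/v_i)^{\gamma s'}dv_i$. These are uniformly bounded because $\gamma s'<1$.

Let $z\in x+[r,2r]^n$. Then $e^{-|u-v|^2/4}\lesssim e^{-|z-y|^2/(8r^2)}$, so $\int|f|^sd\mu\lesssim\MM(|f|^s)(z)$. Moreover $\Lambda(u)=\prod_i(x_i+r)/x_i\le h(z)/h(x)$. H\"older's inequality therefore gives
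\[
T^b_r|f|(x)\lesssim h(x)^{-b}h(z)^b\MM_sf(z).
\]
Average over $z$. The cube $x+[r,2r]^n$ fills a fixed fraction of the cube $x+[0,2r]^n$, which contains $x$, so the result is $\lesssim\NN f(x)$.
\end{proof}

Powers of $1+|u-v|$ are absorbed by the Gaussian, so we suppress them. We write
\[
A\preceq B\qquad\text{if}\qquad|A|\le C(1+|u-v|)^NB
\]
with $C$ and $N$ independent of $x,y,t$. Thus $A\preceq\Lambda(u)^b\Lambda(v)^\gamma$ implies $W_r(x-y)|A|\lesssim T^b_r(x,y)$. With $\sigma_i=\max\{0,-\nu_i-\frac12\}\le\gamma$ and $\dot F_i=u_iv_i\Phi'_{\nu_i}(u_iv_i)$, Lemma~\ref{lem-Phi} gives
\begin{align}
|F_i-1|+|\dot F_i|&\preceq(1+u_i)^{-2}(1+1/u_i)^{\sigma_i}(1+1/v_i)^\gamma,\label{eq-F1}\\
|F_i|+|\dot F_i|&\preceq(1+1/u_i)^{\sigma_i}(1+1/v_i)^\gamma.\label{eq-F2}
\end{align}
In particular, by \eqref{eq-heat} and $E\le1$,
\begin{equation}\label{eq-pT}
|p^\nu_t(x,y)|\lesssim T^b_r(x,y)\qquad\text{for }b\ge\gamma.
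\end{equation}

The errors in the comparison will be measured by
\[
\omega=\omega_r(x)=\min\Big\{\frac r{\rho(x)},\frac{\rho(x)}r\Big\}.
\]
For every $x$ and every $\eps>0$,
\begin{equation}\label{eq-omega}
\int_0^\infty\omega_r(x)^\eps\,\frac{dr}r=\frac2\eps.
\end{equation}

\begin{lem}\label{lem-scales}
\begin{enumerate}[{\rm (i)}]
\item If $r\le\rho(x)$, then $1/u_i\le\omega$ for all $i$, and
\[
\sqrt a\,(1+|x|)\le2\omega,\qquad |E-1|\le a(|x|^2+|y|^2)\preceq\omega.
\]
\item If $r>\rho(x)$ and $0<\eps\le1$, then $(1+a|x|^2)^{-1}\lesssim\omega^\eps\Lambda(u)^\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first two bounds follow from $\sqrt a\le r$ and $\rho(x)\le\min\{1,x_i,|x|^{-1}\}$. For the last, note that $|y|\le|x|+r|u-v|\preceq1+|x|$ and $\omega^2\le\omega$.

(ii) It suffices to show that $r/\rho(x)\lesssim(1+a|x|^2)\Lambda(u)$. Clearly $r/x_i\le\Lambda(u)$ for each $i$, so only $r|x|$ remains to be bounded. We use \eqref{eq-ra}. If $r\le1$, then $r|x|\lesssim\sqrt a\,|x|\le1+a|x|^2$. If $r>1$, then $r|x|\le|x|^2r/x_1\lesssim a|x|^2\Lambda(u)$.
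\end{proof}

The following proposition is the heart of the proof of Theorem~\ref{thm-riesz}.

\begin{prop}\label{prop-delta}
Let $\gamma_{\nu+e_j}<b\le1$, $\eps=b-\gamma_{\nu+e_j}$ and $\psi=\partial_jW$. Then
\[
\big|r\delta_jp^\nu_t(x,y)-\chi_{\{r\le\rho(x)\}}\psi_r(x-y)\big|\lesssim\omega_r(x)^\eps\,T^b_r(x,y)
\]
for all $t>0$ and $x,y\in\Rp$, where $\delta_j$ acts in the variable $x$.
\end{prop}

\begin{proof}
Let $F_j^+=\Phi_{\nu_j+1}(u_jv_j)$. Differentiate \eqref{eq-heat}, using \eqref{eq-der} and $(1-a)r^2=2a/(1+a)$. The last term of \eqref{eq-der} cancels the singular term of $\delta_j$, and we obtain
\[
r\delta_jp^\nu_t(x,y)=W_r(x-y)\,E\,\Psi\prod_{i\ne j}F_i,
\]
where
\[
\Psi=(v_j-u_j)+v_j(F_j^+-1)-u_j(F_j-1)+\frac{2a}{1+a}\,u_jF_j.
\]
For comparison, $\psi_r(x-y)=W_r(x-y)(v_j-u_j)$.

Lemma~\ref{lem-Phi} with $\alpha=\nu_j+1$ gives $F_j^+-1\preceq(1+u_j)^{-2}$. We also have
\[
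v_j\preceq1+u_j,\qquad u_j(1+1/u_j)^{\sigma_j}\le1+u_j,\qquad a(1+u_j)\le\sqrt a\,(1+|x|),
\]
the last because $\sqrt a\le\min\{1,r\}$. Together with \eqref{eq-F1} and \eqref{eq-F2}, these give
\begin{equation}\label{eq-Psi}
\Psi-(v_j-u_j)\preceq\Big(\frac1{1+u_j}+\sqrt a\,(1+|x|)\Big)(1+1/v_j)^\gamma.
\end{equation}
Note that the right side has no singularity at $u_j=0$.

\smallskip
\noindent\textbf{Case 1: $r\le\rho(x)$.} By Lemma~\ref{lem-scales}(i), \eqref{eq-F1} and \eqref{eq-Psi},
\[
E-1\preceq\omega,\qquad F_i-1\preceq\omega(1+1/v_i)^\gamma,\qquad\Psi-(v_j-u_j)\preceq\omega(1+1/v_j)^\gamma.
\]
Multiply out, using $v_j-u_j\preceq1$ and $\omega\le1$. The result is
\[
E\,\Psi\prod_{i\ne j}F_i-(v_j-u_j)\preceq\omega\Lambda(v)^\gamma\le\omega^\eps\Lambda(u)^b\Lambda(v)^\gamma.
\]

\smallskip
\noindent\textbf{Case 2: $r>\rho(x)$.} By \eqref{eq-Psi}, $\Psi\preceq(1+\sqrt a\,|x|)(1+1/v_j)^\gamma$. Since $E\le e^{-a|x|^2/2}$, we have $(1+\sqrt a\,|x|)E\lesssim(1+a|x|^2)^{-1}$. Finally, $\sigma_i\le\gamma_{\nu+e_j}=b-\eps$ for $i\ne j$. Hence \eqref{eq-F2} and Lemma~\ref{lem-scales}(ii) give
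\[
E\,\Psi\prod_{i\ne j}F_i\preceq(1+a|x|^2)^{-1}\Lambda(u)^{b-\eps}\Lambda(v)^\gamma\lesssim\omega^\eps\Lambda(u)^b\Lambda(v)^\gamma.
\]

In either case, multiplication by $W_r(x-y)$ finishes the proof.
\end{proof}

The analogue for the time derivative is needed only for $G_{\LL}$.

\begin{prop}\label{prop-time}
Let $\gamma_\nu<b\le1$, $\eps=b-\gamma_\nu$ and $\psi=\Delta W$. Then
\[
\big|r\partial_rp^\nu_t(x,y)-\chi_{\{r\le\rho(x)\}}\psi_r(x-y)\big|\lesssim\omega_r(x)^\eps\,T^b_r(x,y)
\]
for all $t>0$ and $x,y\in\Rp$.
\end{prop}

\begin{proof}
We have $\psi_r(x-y)=r\partial_rW_r(x-y)=(|u-v|^2-n)W_r(x-y)$ and $r\partial_rF_i=-2\dot F_i$. So \eqref{eq-heat} gives $r\partial_rp^\nu_t(x,y)=W_r(x-y)\,\Theta$, with
\[
\Theta=(|u-v|^2-n)E\prod_iF_i+(r\partial_rE)\prod_iF_i-2E\sum_k\dot F_k\prod_{i\ne k}F_i.
\]
Since $0\le r\partial_ra=\tanh(2t)/\cosh^2t\le2a$, we have $|r\partial_rE|\le a(|x|^2+|y|^2)E$.

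If $r\le\rho(x)$, then Lemma~\ref{lem-scales}(i) and \eqref{eq-F1} show that
\[
|E-1|+|r\partial_rE|\preceq\omega,\qquad|F_i-1|+|\dot F_i|\preceq\omega(1+1/v_i)^\gamma.
\]
Hence $\Theta-(|u-v|^2-n)\preceq\omega\Lambda(v)^\gamma$.

If $r>\rho(x)$, we use $E+|r\partial_rE|\lesssim E^{1/2}\lesssim(1+a|x|^2)^{-1}$. By \eqref{eq-F2} and Lemma~\ref{lem-scales}(ii), this gives $\Theta\preceq\omega^\eps\Lambda(u)^b\Lambda(v)^\gamma$.
\end{proof}

\section{Singular integrals in the Laguerre setting}\label{sec-proofs}

Throughout this section $f\in L^2(\Rp)$ and $s>1/(1-\gamma_\nu)$. Because $\gamma<1/2$, the functions $T^b_r(x,\cdot)$ have a common majorant in $L^2(\Rp)$ when $(x,r)$ stays in a compact subset of $\Rp\times(0,\infty)$. The estimates of Section~\ref{sec-kernel} therefore allow us to differentiate $e^{-t\LL}f(x)=\int p^\nu_t(x,y)f(y)\,dy$ under the integral sign.

\subsection{The maximal function}

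\begin{proof}[Proof of Theorem~\ref{thm-max}]
By \eqref{eq-pT} and Lemma~\ref{lem-T}, $\MM_{\LL}f\lesssim\NN f$ for every $b\ge\gamma_\nu$. Apply Lemma~\ref{lem-N} with $\beta=\gamma=\gamma_\nu$.
\end{proof}

\subsection{The Riesz transform}

\begin{proof}[Proof of Theorem~\ref{thm-riesz}]
Let $b$, $\eps$ and $\psi$ be as in Proposition~\ref{prop-delta}, and put $D_rf=r\delta_je^{-t\LL}f$. That proposition and Lemma~\ref{lem-T} give
\begin{equation}\label{eq-D}
\big|D_rf(x)-\chi_{\{r\le\rho(x)\}}\psi_r*f(x)\big|\lesssim\omega_r(x)^\eps\,\NN f(x).
\end{equation}

By \eqref{eq-eigen}, the functions $R^j_\nu\varphi_k^\nu$ are orthogonal and have norm at most $1$. Hence, in $L^2$,
\[
\int_\tau^\infty\delta_je^{-t\LL}f\,\frac{dt}{\sqrt t}
=\sum_k\Big(\int_{\tau\lambda_k}^\infty e^{-t}\frac{dt}{\sqrt t}\Big)\langle f,\varphi_k^\nu\rangle R^j_\nu\varphi^\nu_k
\longrightarrow\sqrt\pi\,R^j_\nu f\qquad\text{as }\tau\to0.
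\]
In the variable $r$, this reads
\begin{equation}\label{eq-R}
R^j_\nu f=\sqrt{\frac2\pi}\,\lim_{r_0\to0}\int_{r_0}^\infty m(r)D_rf\,\frac{dr}r,
\qquad m(r)=\frac1{\cosh2t}\Big(\frac{\sinh2t}{2t}\Big)^{1/2}.
\end{equation}
Here $(1+r^4)^{-1/2}\le m(r)\le1$. For $r\le\rho(x)\le1$ it follows that $1-m(r)\le r^4\le\omega_r(x)$. Also $|\psi_r*f|\lesssim T^b_r|f|\lesssim\NN f$. Thus \eqref{eq-D} remains true with $m(r)D_rf$ in place of $D_rf$.

Integrate this inequality over $r>r_0$. Lemma~\ref{lem-trunc} with $r_1=\rho(x)$ bounds the Euclidean term, which is absent if $r_0\ge\rho(x)$. The error is bounded by \eqref{eq-omega}. We obtain
\[
\sup_{r_0>0}\Big|\int_{r_0}^\infty m(r)D_rf(x)\,\frac{dr}r\Big|\lesssim\mathcal R_j^*f(x)+\NN f(x).
\]
The limit in \eqref{eq-R} holds almost everywhere along a sequence, so \eqref{eq-main} follows.

Now let $p$ and $w$ be as in the theorem. Choose $b$ and $s$ by Lemma~\ref{lem-N} with $\beta=\gamma_{\nu+e_j}$ and $\gamma=\gamma_\nu$, so that $\NN$ is bounded on $L^p_w$. Since $w\in A_p$, Theorem~\ref{thm-euclid} shows that $\mathcal R_j^*$ is bounded there too.
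\end{proof}

\subsection{The square functions}

\begin{proof}[Proof of Theorem~\ref{thm-square}]
(a) Let $b$, $\eps$ and $\psi$ be as in Proposition~\ref{prop-time}. By \eqref{eq-ra},
\[
(G_{\LL}f)^2=\int_0^\infty t\coth(2t)\,|r\partial_re^{-t\LL}f|^2\,\frac{dr}r.
\]
We have $t\coth2t\le\frac12+t\lesssim\max\{1,r\}^\eps$. Since $\rho(x)\le1$, the number $\max\{1,r\}$ equals $1$ for $r\le\rho(x)$ and is at most $1/\omega_r(x)$ for every $r$. Proposition~\ref{prop-time}, Lemma~\ref{lem-T} and \eqref{eq-omega} now give
\[
G_{\LL}f(x)^2\lesssim g_\psi f(x)^2+\NN f(x)^2\int_0^\infty\omega_r(x)^{2\eps-\eps}\,\frac{dr}r\lesssim g_\psi f(x)^2+\NN f(x)^2.
\]
We conclude by Theorem~\ref{thm-euclid} and Lemma~\ref{lem-N} with $\beta=\gamma=\gamma_\nu$.

(b) Let $b$, $\eps$ and $\psi$ be as in Proposition~\ref{prop-delta}. By \eqref{eq-ra}, \eqref{eq-D} and \eqref{eq-omega},
\[
S^j_{\LL}f=\Big(\int_0^\infty\frac{|D_rf|^2}{\cosh2t}\,\frac{dr}r\Big)^{1/2}\lesssim g_\psi f+\NN f.
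\]
We conclude by Theorem~\ref{thm-euclid} and Lemma~\ref{lem-N} with $\beta=\gamma_{\nu+e_j}$ and $\gamma=\gamma_\nu$.
\end{proof}

\end{document}
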